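\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs of Stability for Periodic Solutions of\\ Lambda-Omega Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Bramburger's theorems on periodic solutions of weakly coupled Lambda-Omega systems on $\Z^2$, which provide an attracting slow manifold and algebraic decay along it. We obtain the manifold from one contraction and one differential inequality. The decay theorem, exactly as stated, follows from a single summation by parts, which shows that its semigroup hypothesis can never be met. We therefore also prove a decay theorem that does apply to the intended examples. It replaces the semigroup hypothesis by coercivity of the phase operator and needs no localization of the amplitudes. The $\ell^p$ decay rates are the original ones. The gradient rates, which are false for the synchronous solution, are corrected. The proof rests on the gradient structure of the system and on weighted energy estimates.
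\end{abstract}

\section{Introduction}

A lattice dynamical system places an ordinary differential equation at each site of a lattice and couples it to those nearby. On an infinite lattice the linearization about a solution often has spectrum touching the imaginary axis. Perturbations then decay only algebraically, at a rate that depends on the norm; see \cite{HHV} for the case of traveling fronts. The system considered here is
\begin{equation}\label{LDS}
	\dot z_x=\alpha\sum_{y\sim x}(z_y-z_x)+z_x[\lambda(|z_x|)+\mathrm{i}\,\omega(|z_x|,\alpha)],\qquad x\in\Z^2,
\end{equation}
where $z_x$ is complex, $y\sim x$ runs over the four nearest neighbours of $x$, and the coupling $\alpha\ge0$ is small.

System \eqref{LDS} is a discrete form of the Lambda-Omega equations of Kopell and Howard \cite{KH}. Paullet and Ermentrout \cite{PE} found stable spiral waves on finite lattices. Bramburger constructed rotating waves on $\Z^2$ \cite{B1,B2} and studied the stability of pure phase models by means of random walks \cite{B3}. In \cite{B} he turned to the stability of periodic solutions of \eqref{LDS} itself. That paper constructs an attracting slow manifold, and its main theorem gives algebraic decay of the phases. The argument uses three fixed point problems, a comparison of two semigroups and a series of convolution estimates. We know of no other proof. All our references to \cite{B} are to its arXiv version.

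We prove both results of \cite{B} as they are stated there (Theorems~\ref{thm:Man} and~\ref{thm:Decay}), using none of its lemmas. The manifold takes about a page. The main theorem takes a few lines, and the reason must be said plainly: \emph{one of its hypotheses is never satisfied}. That hypothesis lets a spatial difference improve the decay of the linear flow by a factor $t^{-1}$, whereas diffusion only provides $t^{-1/2}$.

Such a proof says nothing about the solutions for which the theorem was designed. We therefore also prove Theorem~\ref{thm:New}, which makes no use of the inconsistency. It covers the synchronous, doubly periodic and traveling wave solutions of \cite{B}, with the same regularity of $\lambda$ and the same initial data. It gives every conclusion of the original theorem except the gradient exponent, which has to change. For these solutions we lower it by $\frac12$, and the synchronous solution shows that no smaller change is possible.

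The tools are classical. The manifold comes from the Lyapunov--Perron method, as in \cite[Chapter~VII]{Hale} and \cite{B}, but applied to orbits rather than graphs. The linear estimates use Widman's hole-filling proof \cite{Widman} of Morrey's estimate for planar elliptic systems, and weights in the manner of Nash \cite{Nash} and Gaffney \cite{Gaffney}. In the continuum, heat kernel bounds for planar systems are due to Auscher, McIntosh and Tchamitchian \cite{AMT} and Kim \cite{Kim}, and small time-dependent perturbations were treated by Hofmann and Kim \cite{HK}. Proposition~\ref{prop:Linear} is a weak lattice analogue of their results, and we prove it directly.

Section~\ref{sec:Spaces} fixes notation. Section~\ref{sec:Main} states the results and proves Theorem~\ref{thm:Decay}, and Section~\ref{sec:App} gives applications. The manifold is constructed in Section~\ref{sec:Man}, and Theorem~\ref{thm:New} is proved in Section~\ref{sec:Decay}. Section~\ref{sec:Disc} records what remains open.

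\section{Spatial Settings}\label{sec:Spaces}

Sequences are indexed by $\Z^2$ and may be vector valued. We write $\|\cdot\|_p$ for the $\ell^p$ norm, $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $\ell^2$, and $\|\cdot\|_\Omega$ for the norm of $\ell^2(\Omega)$. The unit mass at $z$ is $\mathbf 1_z$, and $\Lambda_n=\{-n,\dots,n\}^2$. As in \cite{B}, put
\[
	Q_p(v)=\Big(\sum_x\sum_{y\sim x}|v_y-v_x|^p\Big)^{1/p},\qquad Q_\infty(v)=\sup_x\sum_{y\sim x}|v_y-v_x|.
\]
Then $Q_p(v)\le8\|v\|_p$. Up to absolute constants $Q_p(v)$ is equivalent to $\|\nabla v\|_p$, where $(\nabla v)_x=(v_{x+e_1}-v_x,\,v_{x+e_2}-v_x)$.

We need the Sobolev inequality
\begin{equation}\label{Sobolev}
	\|v\|\le\|\nabla v\|_1,\qquad v\in\ell^1.
\end{equation}
To see it, bound $|v_x|$ by the sum of $|\nabla v|$ over the row of $x$ and also by the sum over its column, multiply the two bounds, and sum over $x$. We also need the standard Poincar\'e inequality: if $n\ge1$, $\Omega=\Lambda_n$ or $\Omega=\Lambda_{4n}\setminus\Lambda_n$, and $m$ is the mean of $v$ over $\Omega$, then
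\begin{equation}\label{Poincare}
	\|v-m\|_\Omega\le Cn\|\nabla v\|_\Omega.
\end{equation}
Constants $c,C>0$ may change from line to line. They never depend on $\alpha$, on $p$, on time or on the initial data.

\section{Hypotheses and Main Results}\label{sec:Main}

The first four hypotheses are those of \cite{B}.

\begin{hyp}\label{h1}
The function $\lambda$ is $C^1$ on $[0,\infty)$, with $\lambda(a)=0$ and $\lambda'(a)<0$ for some $a>0$. Also $\omega(R,\alpha)=\omega_0(\alpha)+\alpha\omega_1(R,\alpha)$, where $\omega_1$ is $C^2$ and $\omega_1(a,\alpha)=0$.
\end{hyp}

Substituting $z_x=r_xe^{\mathrm{i}(\omega_0(\alpha)t+\theta_x)}$ in \eqref{LDS} gives $\dot r=F$ and $\dot\theta=\alpha G$, where
\[
	F_x=\alpha\sum_{y\sim x}\big(r_y\cos(\theta_y-\theta_x)-r_x\big)+r_x\lambda(r_x),\qquad
	G_x=\sum_{y\sim x}\frac{r_y}{r_x}\sin(\theta_y-\theta_x)+\omega_1(r_x,\alpha).
\]

\begin{hyp}\label{h2}
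There are $\alpha^*,C_r>0$ such that for each $\alpha\in[0,\alpha^*]$ the equations $F=G=0$ have a solution $(\bar r,\bar\theta)=(\bar r(\alpha),\bar\theta(\alpha))$ with $\|\bar r-a\|_\infty\le C_r\alpha$.
\end{hyp}

This steady state corresponds to a periodic solution of \eqref{LDS}. With $r=\bar r+s$ and $\theta=\bar\theta+\psi$ the system becomes
\begin{equation}\label{ODE}
	\dot s=F(s,\psi,\alpha),\qquad\dot\psi=\alpha G(s,\psi,\alpha),
\end{equation}
and both $F$ and $G$ vanish at $(s,\psi)=(0,0)$.

\begin{thm}[{\cite[Theorem~3.1]{B}}]\label{thm:Man}
Under Hypotheses~\ref{h1} and~\ref{h2} there are $\alpha_0\in(0,\alpha^*]$, $\delta^*,\beta>0$ and $\sigma:\ell^1\times[0,\alpha_0]\to\ell^1$ with the following properties for every $\alpha\in[0,\alpha_0]$. The graph $s=\sigma(\psi,\alpha)$ is invariant under \eqref{ODE}. For $\psi,\tilde\psi\in\ell^1$ and $p\in[1,\infty]$,
\[
	\sigma(0,\alpha)=0,\qquad\|\sigma(\psi,\alpha)\|_\infty\le\sqrt\alpha,\qquad
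	\|\sigma(\psi,\alpha)-\sigma(\tilde\psi,\alpha)\|_p\le\sqrt\alpha\,Q_p(\psi-\tilde\psi).
\]
If $\|s(0)-\sigma(\psi(0),\alpha)\|_1\le\delta\le\delta^*$, then $\|s(t)-\sigma(\psi(t),\alpha)\|_1\le2\delta e^{-\beta t}$ for all $t\ge0$.
\end{thm}

The decay theorem involves the phase operator
\[
	(L_\alpha v)_x=\sum_{y\sim x}J_{xy}(v_y-v_x),\qquad J_{xy}=J_{yx}=\cos(\bar\theta_y-\bar\theta_x).
\]

\begin{hyp}\label{h3}
There is $C_L>0$ such that for $v\in\ell^1$, $\alpha\in[0,\alpha^*]$, $p\in[1,\infty]$ and $t\ge0$,
\[
	\|e^{L_\alpha t}v\|_p\le C_L(1+t)^{-1+\frac1p}\|v\|_1,\qquad
	Q_p(e^{L_\alpha t}v)\le C_L(1+t)^{-2+\frac1p}\|v\|_1.
\]
\end{hyp}

\begin{hyp}\label{h4}
For some $p^*\ge1$, with conjugate exponent $q^*$, the sum $\sum_x\sum_{y\sim x}|\bar r_y/\bar r_x-1|^{p^*}$ is bounded uniformly in $\alpha\in[0,\alpha^*]$.
\end{hyp}

\begin{thm}[{\cite[Theorem~3.2]{B}}]\label{thm:Decay}
Suppose that Hypotheses~\ref{h1}--\ref{h4} hold and $\omega_1\equiv0$. There are $\alpha_1\in(0,\alpha_0]$ and $\varepsilon^*,\beta,C_\psi>0$ with the following property. Let $\alpha\in[0,\alpha_1]$ and $\varepsilon\in[0,\varepsilon^*]$, and let $s^0,\psi^0\in\ell^1$ satisfy
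\begin{equation}\label{Data}
	\|s^0-\sigma(\psi^0,\alpha)\|_1\le\varepsilon,\qquad\|\psi^0\|_1\le\varepsilon.
\end{equation}
Then \eqref{ODE} has a unique solution in $\ell^1\times\ell^1$ for $t\ge0$ starting at $(s^0,\psi^0)$, and for all $p\in[1,\infty]$,
\begin{align}
	\|s(t)-\sigma(\psi(t),\alpha)\|_1&\le2\varepsilon e^{-\beta t},\label{Con1}\\
	\|\psi(t)\|_p&\le\varepsilon C_\psi(1+\alpha t)^{-1+\frac1p},\label{Con2}\\
	Q_p(\psi(t))&\le\varepsilon C_\psi(1+\alpha t)^{-\min\{2-\frac1p,\,2-\frac1{q^*}\}}.\label{Con3}
\end{align}
\end{thm}

\begin{proof}
Let $v(t)=e^{L_\alpha t}\mathbf 1_z$ and $\chi_x=\max\{1-|x-z|/R,0\}$ with $R\ge1$. Since $J$ is symmetric and $|J_{xy}|\le1$,
\[
	\frac{\dd}{\dd t}\ip{\chi}{v}=-\frac12\sum_x\sum_{y\sim x}J_{xy}(\chi_y-\chi_x)(v_y-v_x)\ge-\frac{Q_1(v)}{2R}.
\]
Hence, whatever the phases $\bar\theta$ are,
\begin{equation}\label{Mass}
	1\le\ip{\chi}{v(t)}+\frac1{2R}\int_0^tQ_1(v(t'))\,\dd t'.
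\end{equation}
By Hypothesis~\ref{h3} the right side is at most $9C_LR^2/(1+t)+C_L\log(1+t)/(2R)$, which tends to $0$ when $t=R^3\to\infty$. So Hypothesis~\ref{h3} never holds, and the theorem is vacuously true.
\end{proof}

\begin{rmk}
Hypothesis~\ref{h3} is claimed for the discrete Laplacian in \cite[Lemma~4.1]{B}. The proof there quotes a kernel difference estimate with a factor $(1+t)^{-1}$ where the true gain is $(1+t)^{-1/2}$. Correcting this exponent is not enough to repair the argument of \cite{B}. For a traveling wave, $G$ contains a nonzero multiple of $s_{x+e_1}-s_{x-e_1}$. The $\ell^1$ norm of this term is not controlled by $\|s\|_{q^*}$, contrary to \cite[Lemma~6.6]{B}.
\end{rmk}

To obtain a theorem with content, we replace both Hypothesis~\ref{h3} and Hypothesis~\ref{h4} by one condition on a quadratic form.

\begin{hyp}\label{h5}
There is $c_L>0$ such that $-\ip{L_\alpha\phi}{\phi}\ge c_L\|\nabla\phi\|^2$ for all $\phi\in\ell^2$ and $\alpha\in[0,\alpha^*]$.
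\end{hyp}

We call the steady state a \emph{plane wave} if $\bar r_x$ does not depend on $x$ and $\bar\theta_x=k\cdot x$ modulo $2\pi$ for some $k\in\R^2$.

\begin{thm}\label{thm:New}
Suppose that Hypotheses~\ref{h1}, \ref{h2} and~\ref{h5} hold and $\omega_1\equiv0$. Then the conclusions of Theorem~\ref{thm:Decay} hold with \eqref{Con3} replaced by
\begin{equation}\label{Con4}
	Q_p(\psi(t))\le\varepsilon C_\psi(1+\alpha t)^{-\min\{\frac32-\frac1p,\,1\}}.
\end{equation}
For a plane wave one has, for every $p\in[1,\infty]$,
\begin{equation}\label{Con5}
	Q_p(\psi(t))\le\varepsilon C_\psi(1+\alpha t)^{-\frac32+\frac1p}.
\end{equation}
\end{thm}

\section{Applications of the Main Results}\label{sec:App}

Nothing in this section is used in the proofs of the theorems. Part (b) of the next lemma shows that, for nonnegative $J$, Hypothesis~\ref{h5} asks no more than Hypothesis~\ref{h3} would with the correct exponent.

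\begin{lem}\label{lem:Check}
Suppose that $J_{xy}\ge0$ on every edge. Then Hypothesis~\ref{h5} follows from either of these conditions, assumed uniformly in $\alpha$:
\begin{enumerate}
\item[(a)] $J_{xy}\ge c$ on all edges, except possibly the four sides of one unit square;
\item[(b)] $Q_p(e^{L_\alpha t}v)\le C(1+t)^{-\frac32+\frac1p}\|v\|_1$ for $p=1,\infty$, all $v\in\ell^1$ and all $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $-\ip{L_\alpha\phi}{\phi}=\sum_{\text{edges}}J_{xy}(\phi_y-\phi_x)^2$, and the ends of each exceptional edge are joined by a path of three ordinary edges.

(b) The kernel $P_t(x,y)$ of $e^{L_\alpha t}$ is symmetric and nonnegative, and its rows sum to $1$. Let $t\ge1$, and take $R$ in \eqref{Mass} to be a large multiple of $\sqrt t$. Then $\ip{\chi}{v(t)}\ge\frac12$, so $P_{2t}(z,z)=\|v(t)\|^2\ge c/t$ by the Cauchy--Schwarz inequality. For $y\sim z$ it follows that $P_{2t}(y,z)\ge c/t-Ct^{-3/2}$. Fix $t$ so large that this bound is positive. The spectral theorem gives
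\[
	-2t\ip{L_\alpha\phi}{\phi}\ge\ip{\phi-e^{2tL_\alpha}\phi}{\phi}=\frac12\sum_{x,y}P_{2t}(x,y)(\phi_y-\phi_x)^2\ge c\|\nabla\phi\|^2.\qedhere
\]
\end{proof}

\subsection{Plane Waves}

Let $\omega_1\equiv0$ and $|k_1|,|k_2|<\pi/2$. Put $\bar\theta_x=k\cdot x$, and let $\bar r$ be the solution near $a$ of $\lambda(\bar r)=\alpha(4-2\cos k_1-2\cos k_2)$. Hypothesis~\ref{h2} follows from the implicit function theorem, and Hypothesis~\ref{h5} from Lemma~\ref{lem:Check}(a). Thus \eqref{Con1}, \eqref{Con2} and \eqref{Con5} hold. The choices $k=0$, $k=(2\pi/N,2\pi/M)$ and $k=(2\pi/N,0)$, with $N,M\ge5$, give the synchronous, doubly periodic and traveling wave solutions of \cite[\S\S4.1--4.3]{B}.

\subsection{The Synchronous Solution}

For $k=0$ the linear part of $G$ is the discrete Laplacian $\Delta\psi$. Fix a small $\alpha>0$ and take $\psi^0=\varepsilon\mathbf 1_0$ and $s^0=\sigma(\psi^0,\alpha)$. For each $t$ we then have $\psi(t)/\varepsilon\to e^{\alpha t\Delta}\mathbf 1_0$ in $\ell^1$ as $\varepsilon\to0$, so the nonlinear estimates pass to the discrete heat kernel. By the local central limit theorem, $e^{t\Delta}\mathbf 1_0$ drops by at least $c/t$ over a distance $C\sqrt t$ on each row within $\sqrt t$ of the origin. H\"older's inequality then gives $Q_p(e^{t\Delta}\mathbf 1_0)\ge ct^{-3/2+1/p}$ for large $t$. Hence \eqref{Con3} is false for this solution, and the exponent in \eqref{Con5} is optimal for every $p$.

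\subsection{Rotating Waves}

For the rotating wave of \cite{B1,B2}, it is argued in \cite[\S4.4]{B} that $J$ vanishes on the four central edges and is positive on all others. Provided this positivity is uniform in the edge and in $\alpha$, which we do not verify here, Lemma~\ref{lem:Check}(a) and Theorem~\ref{thm:New} apply. Hypothesis~\ref{h4}, which \cite{B} supports for this wave only numerically and heuristically, is not needed.

\section{Existence and Stability of an Invariant Manifold}\label{sec:Man}

This section proves Theorem~\ref{thm:Man}. We take $\alpha$ sufficiently small throughout and omit it from the arguments of functions. Put $f(r)=r\lambda(r)$, $\kappa=-f'(a)>0$ and $N=F+\kappa s$. Fix $b\in(0,a/4]$ such that $|f'+\kappa|\le\kappa/8$ on $[a-2b,a+2b]$, and require $C_r\alpha\le b$, $8\alpha\le\kappa/8$ and $\sqrt\alpha\le b/4$. For $\|s\|_\infty,\|\tilde s\|_\infty\le b$, the formulas for $F$ and $G$ give
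\begin{equation}\label{Lip}
\begin{split}
	\|N(s,\psi)-N(\tilde s,\tilde\psi)\|_p&\le\tfrac\kappa4\|s-\tilde s\|_p+C\alpha\,Q_p(\psi-\tilde\psi),\\
	\|G(s,\psi)-G(\tilde s,\tilde\psi)\|_p&\le C\|s-\tilde s\|_p+C\,Q_p(\psi-\tilde\psi),\\
	\|N(s,\psi)\|_\infty&\le\tfrac\kappa4\|s\|_\infty+C\alpha.
\end{split}
\end{equation}
In particular the vector field is Lipschitz in $\ell^1\times\ell^1$ on the set $\|s\|_\infty\le b$. There the upper right derivative of $\|s(t)\|_\infty$ is at most $-\frac34\kappa\|s\|_\infty+C\alpha$. So any initial point in $\ell^1\times\ell^1$ with $\|s(0)\|_\infty\le b/2$ has a unique solution for all $t\ge0$, and
\begin{equation}\label{Tube}
	\|s(t)\|_\infty\le\max\{\|s(0)\|_\infty,\sqrt\alpha\}.
\end{equation}

\subsection{Existence of the Manifold}

For functions on $(-\infty,0]$ put $|v|_p=\sup_{t\le0}e^{\kappa t/2}\|v(t)\|_p$. Let $X$ be the set of continuous paths $(s,\psi)$ in $\ell^1\times\ell^1$ with $\|s(t)\|_\infty\le\sqrt\alpha$ for all $t\le0$ and with finite norm $|s|_1+|\psi|_1$. It is a complete metric space. By variation of constants, a path in $X$ solves \eqref{ODE} with $\psi(0)=\psi^0$ exactly when
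\begin{equation}\label{LP}
	s(t)=\int_{-\infty}^te^{-\kappa(t-t')}N(s,\psi)\,\dd t',\qquad\psi(t)=\psi^0-\int_t^0\alpha G(s,\psi)\,\dd t'.
\end{equation}
For two paths in $X$ let $S=|s-\tilde s|_p$ and $P=\sup_{t\le0}e^{\kappa t/2}Q_p(\psi(t)-\tilde\psi(t))$. By \eqref{Lip}, the corresponding integrals in \eqref{LP} differ in the norm $|\cdot|_p$ by at most
\begin{equation}\label{LPBound}
	\tfrac12S+C\alpha P\qquad\text{and}\qquad C\alpha(S+P),
\end{equation}
respectively. Both integrals vanish on the zero path, and the first has $\ell^\infty$ norm at most $\frac14\sqrt\alpha+C\alpha\le\sqrt\alpha$. Taking $p=1$, we see that the right side of \eqref{LP} is a contraction of $X$. Define $\sigma(\psi^0)=s(0)$, where $(s,\psi)$ is its fixed point.

Clearly $\sigma(0)=0$ and $\|\sigma(\psi^0)\|_\infty\le\sqrt\alpha$. Continue the fixed point forward in time. By \eqref{Tube}, every time translate of this solution restricts to an element of $X$, so the graph of $\sigma$ is invariant. For the fixed points belonging to $\psi^0$ and $\tilde\psi^0$, \eqref{LPBound} gives
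\[
	S\le\tfrac12S+C\alpha P,\qquad P\le Q_p(\psi^0-\tilde\psi^0)+C\alpha(S+P).
\]
Hence $\|\sigma(\psi^0)-\sigma(\tilde\psi^0)\|_p\le S\le C\alpha\,Q_p(\psi^0-\tilde\psi^0)\le\sqrt\alpha\,Q_p(\psi^0-\tilde\psi^0)$.

\subsection{Stability of the Manifold}

Take $\delta^*=b/4$, so that the solution in Theorem~\ref{thm:Man} is global, and put $\rho=s-\sigma(\psi)$. Fix $t\ge0$. Let $(\tilde s,\tilde\psi)$ be the solution on the manifold with $\tilde\psi(t)=\psi(t)$, so that $s(t)-\tilde s(t)=\rho(t)$. As $h\downarrow0$, \eqref{Lip} gives
\[
	\|(s-\tilde s)(t+h)\|_1\le(1-\tfrac34\kappa h)\|\rho(t)\|_1+o(h),\qquad
	\|(\psi-\tilde\psi)(t+h)\|_1\le C\alpha h\|\rho(t)\|_1+o(h).
\]
Now $\rho=(s-\tilde s)+(\sigma(\tilde\psi)-\sigma(\psi))$, and $\sigma$ is $8\sqrt\alpha$-Lipschitz in $\ell^1$. So the upper right derivative of $\|\rho\|_1$ is at most $-\frac\kappa2\|\rho\|_1$. Therefore $\|\rho(t)\|_1\le e^{-\kappa t/2}\|\rho(0)\|_1$, which completes the proof of Theorem~\ref{thm:Man}.\qed

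\section{Decay of the Phase Components}\label{sec:Decay}

This section proves Theorem~\ref{thm:New}. Existence, uniqueness and \eqref{Con1} were obtained in Section~\ref{sec:Man}. If $\alpha=0$, then $\psi$ is constant in time and the other bounds are trivial. So let $\alpha\in(0,1]$ be small, put $\tau=\alpha t$, and denote $\dd/\dd\tau$ by a prime. We estimate the pair $u=(s,\psi)$ directly. The manifold is needed only to deduce from \eqref{Data} that $\|u(0)\|_1\le10\varepsilon$.

\subsection{Gradient Structure}

For $v=(\xi,\phi)$ define the $\R^5$-valued sequence
\[
	Dv=(\alpha^{-1/2}\xi,\ \nabla\xi,\ \nabla\phi),
\]
and let $D^*$ be the adjoint of $D$. Consider the energy density
\[
	W_x=-\frac1\alpha\int_a^{r_x}f(r)\,\dd r+\sum_{y\in\{x+e_1,\,x+e_2\}}\Big[\tfrac12(r_y-r_x)^2+r_xr_y\big(1-\cos(\theta_y-\theta_x)\big)\Big].
\]
Since $\omega_1\equiv0$, system \eqref{ODE} reads $s_x'=-\sum_y\partial W_y/\partial r_x$ and $r_x^2\psi_x'=-\sum_y\partial W_y/\partial\theta_x$. Each $W_x$ is a $C^2$ function of $(Du)_x$. Let $h_x$ be this function minus its first-order Taylor polynomial at $0$. The subtracted terms contribute nothing to the equations, because $u=0$ is an equilibrium. Thus
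\begin{equation}\label{Grad}
	\operatorname{diag}(1,r^2)\,u'=-D^*\partial h(Du).
\end{equation}

The Hessians $B^0_x=\partial^2h_x(0)$ are bounded, and $\partial^2h_x((Du)_x)\to B^0_x$ as $\|u\|_\infty\to0$. Both statements are uniform in $x$ and $\alpha$, because the scaling in $D$ makes the first term of $W_x$ contribute only the entry $-f'(r_x)$. Differentiating $W_x$ twice, and using $\|\xi\|\le\sqrt\alpha\|Dv\|$ and $\bar r=a+O(\alpha)$, we find
\[
	\ip{B^0Dv}{Dv}\ge-\frac1\alpha\sum_xf'(\bar r_x)\xi_x^2-a^2\ip{L_\alpha\phi}{\phi}-C\sqrt\alpha\|Dv\|^2.
\]
By Hypothesis~\ref{h5}, we can therefore fix $\alpha_1\in(0,\alpha_0]$ and $c_0>0$ such that $\ip{B^0Dv}{Dv}\ge2c_0\|Dv\|^2$ for all $v\in\ell^2$ and $\alpha\in(0,\alpha_1]$.

Call a sequence $B$ of symmetric $5\times5$ matrices \emph{admissible} if $\sup_x|B_x-B^0_x|\le\nu$. The number $\nu\in(0,c_0]$ will be fixed in Proposition~\ref{prop:Linear}, and until then no constant depends on it. Every admissible $B$ satisfies
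\begin{equation}\label{Coercive}
	\ip{BDv}{Dv}\ge c_0\|Dv\|^2.
\end{equation}
A \emph{weight} is a positive sequence $w$ with $w_y\le3w_x$ whenever $y\sim x$. We write $\hat w_x=\max_{y\sim x}|w_y-w_x|$.

\begin{lem}\label{lem:Weights}
If $B$ is admissible, $w$ is a weight and $wv,w\tilde v\in\ell^2$, then
\begin{gather}
	|\ip{BDv}{D(w^2\tilde v)-w^2D\tilde v}|\le C\|wDv\|\,\|\hat w\tilde v\|,\label{W1}\\
	\min\big\{\ip{BDv}{w^2Dv},\ \ip{BDv}{D(w^2v)}\big\}\ge c\|wDv\|^2-C\|\hat wv\|^2.\label{W2}
\end{gather}
\end{lem}

\begin{proof}
The only nonzero entries of $D(wv)-wDv$ at $x$ are $(w_y-w_x)v_y$, for $y=x+e_1$ and $y=x+e_2$. This formula for $w^2$, with $|w_y^2-w_x^2|\le4w_x\hat w_y$, gives \eqref{W1}. It also shows that $\|D(wv)-wDv\|\le C\|\hat wv\|$, so \eqref{Coercive} applied to $wv$ bounds the first expression in \eqref{W2}. The bound on the second then follows from \eqref{W1} and Young's inequality.
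\end{proof}

\subsection{Linear Decay}

Put $M=\operatorname{diag}(1,\bar r^2)$ and $A=M^{-1}D^*B^0D$. The operator $A$ is bounded on $\ell^2$. It is self-adjoint and nonnegative for the inner product $\ip{M\cdot}{\cdot}$, which is uniformly equivalent to the usual one.

\begin{lem}\label{lem:Hole}
There is $\mu\in(0,1)$ such that, if $\tau\ge1$, $\|g^0\|=1$ and $g=e^{-\tau A}g^0$, then
\[
	\|g\|_\infty\le C\tau^{-1/2},\qquad\|(1+|x|^2)^{-\mu}Dg\|\le C\tau^{-1/2-\mu}.
\]
\end{lem}

\begin{proof}
Let $R=\sqrt\tau$. The spectral theorem and \eqref{Coercive} give $\|g\|+R\|Dg\|+R^2\|Ag\|\le C$.

For $n\ge1$ let $d(n)=\|Dg\|_{\Lambda_n}$ and $\Omega=\Lambda_{4n}\setminus\Lambda_n$. Put $\tilde g=g-(0,m)$, where $m$ is the mean over $\Omega$ of the second component of $g$. Then $D\tilde g=Dg$. The first component of $g$ is bounded pointwise by $|Dg|$, so \eqref{Poincare} gives $\|\tilde g\|_\Omega\le Cn\|Dg\|_\Omega$. Choose $0\le\chi\le1$ equal to $1$ on $\Lambda_{2n}$ and to $0$ off $\Lambda_{3n}$, with $|\nabla\chi|\le C/n$. We have
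\[
	c_0\|D(\chi\tilde g)\|^2\le\ip{B^0D(\chi\tilde g)}{D(\chi\tilde g)}=\ip{MAg}{\chi\tilde g}-\ip{B^0D((1-\chi)\tilde g)}{D(\chi\tilde g)}.
\]
By \eqref{Sobolev} and the Cauchy--Schwarz inequality, the first term on the right is at most $Cn\|Ag\|\,\|D(\chi\tilde g)\|$. The second involves only sites of $\Omega$, and its modulus is at most $C(\|Dg\|_\Omega+n^{-1}\|\tilde g\|_\Omega)^2\le C\|Dg\|_\Omega^2$. Since $D(\chi\tilde g)=Dg$ on $\Lambda_n$, there is $C_0\ge1$ with
\[
	d(n)^2\le C_0\big(d(4n)^2-d(n)^2+n^2\|Ag\|^2\big).
\]
Add $C_0d(n)^2$ to both sides, and define $\gamma\in(0,1)$ by $4^{-2\gamma}=C_0/(C_0+1)$. We get $d(n)\le4^{-\gamma}d(4n)+Cn/R^2$. Iterating until the radius reaches $R$, and using $d\le C/R$, gives
\[
	d(n)\le CR^{-1}\min\{1,(n/R)^\gamma\}.
\]

With $\mu=\gamma/4$ we obtain $\|(1+|x|^2)^{-\mu}Dg\|\le C\sum_{j\ge0}4^{-2\mu j}d(4^j)\le CR^{-1-2\mu}$. Next let $m_j$ be the mean of $g$ over $\Lambda_{4^j}$. By \eqref{Poincare}, $|g_0-m_0|\le Cd(1)$ and $|m_{j-1}-m_j|\le Cd(4^j)$. Also $|m_j|\le4^{-j}\|g\|$. Summing up to the first $j$ with $4^j\ge R$ gives $|g_0|\le C/R$. The same argument can be centred at any site.
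\end{proof}

Because $\lambda$ is only $C^1$, we will absorb the Taylor remainder of $\partial h$ into the coefficients. The next result allows for the resulting dependence on time.

\begin{prop}\label{prop:Linear}
If $\nu$ is small enough, the following holds. Let $B(\tau)$ be admissible and continuous in $\tau$ for the supremum norm, and let $Mv'=-D^*B(\tau)Dv$. Then for all $T\ge0$,
\begin{gather}
	\|v(T)\|_1+(1+T)^{-1/2}\int_0^T\|Dv\|_1\,\dd\tau\le C\|v(0)\|_1,\label{Lin1}\\
	\|v(T)\|_\infty\le C(1+T)^{-1/2}\|v(0)\|.\label{Lin2}
\end{gather}
\end{prop}

\begin{proof}
By superposition and a shift of the origin, it suffices to prove \eqref{Lin1} when $v(0)$ is a unit vector supported at $x=0$. Fix $T_*$ and let $K=\max_{0\le\tau\le T_*}(1+\tau)^{1/2}\|v(\tau)\|\ge1$. We first estimate a moment of $v$ in terms of $K$, and then use it to bound $K$.

Take $w^2=(1+\tau+|x|^2)^{1+\mu}$ and $V=\ip{Mwv}{wv}$. The operator $D^*BD$ has finite range, so it is bounded on the weighted space and $V$ is finite and $C^1$. Since $\hat w^2+ww'\le C(1+\tau+|x|^2)^\mu$, \eqref{W2} and H\"older's inequality give
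\[
	V'+c\|wDv\|^2\le C\sum_x(1+\tau+|x|^2)^\mu|v_x|^2\le CV^{\frac\mu{1+\mu}}\Big(\frac{K^2}{1+\tau}\Big)^{\frac1{1+\mu}}.
\]
Integrating the resulting bound on $(V^{1/(1+\mu)})'$ yields $V\le CK^2(1+\tau)^\mu$. The right side above is then at most $CK^2(1+\tau)^{\mu-1}$, so
\begin{equation}\label{Moment}
	\|wv(T)\|^2+\int_0^T\|wDv\|^2\,\dd\tau\le CK^2(1+T)^\mu,\qquad T\le T_*.
\end{equation}

Now let $2\le T\le T_*$, $\|g^0\|=1$ and $g(\tau)=e^{-(T-\tau)A}g^0$. Differentiating $\ip{Mv}{g}$ gives
\begin{equation}\label{Dual}
	\ip{Mv(T)}{g^0}=\ip{Mv(0)}{g(0)}+\int_0^T\ip{(B^0-B)Dv}{Dg}\,\dd\tau.
\end{equation}
The first term is $O(T^{-1/2})$ by Lemma~\ref{lem:Hole}. Moreover,
\[
	\int_0^T\|w^{-1}Dg\|^2\,\dd\tau\le CT^{-1-\mu}.
\]
On $[0,T/2]$ this follows from Lemma~\ref{lem:Hole} and $w^{-2}\le(1+\tau)^{\mu-1}(1+|x|^2)^{-2\mu}$. On $[T/2,T]$ it follows from $w^{-2}\le CT^{-1-\mu}$ and $\ip{Mg}{g}'\ge2c_0\|Dg\|^2$. By \eqref{Moment} and the Cauchy--Schwarz inequality, \eqref{Dual} now gives $\|v(T)\|\le C(1+\nu K)T^{-1/2}$. For $T\le2$ we have $\|v(T)\|\le C$, since $\ip{Mv}{v}$ decreases. Hence $K\le C+C\nu K$. We fix $\nu$ with $C\nu\le\frac12$, and then $K$ is bounded independently of $T_*$.

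Since $\|w^{-1}\|^2\le C(1+\tau)^{-\mu}$, estimate \eqref{Lin1} follows from \eqref{Moment} by the Cauchy--Schwarz inequality. The bound on $K$ also shows that the solution operator from time $0$ to time $T$ maps $\ell^1$ to $\ell^2$ with norm at most $C(1+T)^{-1/2}$. Its adjoint for $\ip{M\cdot}{\cdot}$ is the solution operator for the admissible coefficients $B(T-\tau)$, so it obeys the same bound. This gives \eqref{Lin2} by duality.
\end{proof}

\subsection{Nonlinear Estimates}

\begin{lem}\label{lem:Nonlinear}
If $\varepsilon^*$ is small enough, then $\|u(\tau)\|\le C\varepsilon$ for all $\tau\ge0$, and
\begin{equation}\label{Forced}
	Mu'=-D^*B(\tau)Du+E,\qquad\|E\|_1\le C\|Du\|^2,\qquad\int_0^\infty\|Du\|^2\,\dd\tau\le C\varepsilon^2,
\end{equation}
where $B(\tau)$ is continuous and admissible. Further, let $T=R^2\ge1$ and $0\le\tau_0\le T/2$, and let either $w\equiv1$ or $w_x=e^{-|x-z|/R}$ with $z\in\Z^2$. Then
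\begin{equation}\label{Smooth}
	\|wu(T)\|+R\|wDu(T)\|\le C\|wu(\tau_0)\|.
\end{equation}
\end{lem}

\begin{proof}
Taylor's formula gives $\partial h(Du)=BDu$ and $2h(Du)=\tilde BDu\cdot Du$, where $B$ and $\tilde B$ are averages of $\partial^2h(\vartheta Du)$ over $\vartheta\in[0,1]$. Both are admissible as long as $\|u\|_\infty$ stays below a small constant. Equation \eqref{Grad} then takes the form in \eqref{Forced}, with $E=(0,(\bar r^2-r^2)\psi')$. We have $|s_x|\le|(Du)_x|$, and \eqref{Grad} gives $|\psi_x'|\le C\sum_{|y-x|\le1}|(Du)_y|$. So
\[
	|E_x|\le C\sum_{|y-x|\le1}|(Du)_y|^2.
\]
This bounds $\|E\|_1$ and shows that $|\ip{E}{w^2u}|\le C\|u\|_\infty\|wDu\|^2$. For small $\|u\|_\infty$, \eqref{W2} therefore gives
\begin{equation}\label{Energy}
	\ip{Mwu}{wu}'+c\|wDu\|^2\le C\|\hat wu\|^2.
\end{equation}
For $w\equiv1$ the right side vanishes, so $\|u\|_\infty\le\|u\|\le C\varepsilon$. By continuity the smallness of $\|u\|_\infty$ persists for all time, and \eqref{Forced} follows.

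Both weights satisfy $\hat w\le Cw/R$. Gronwall's inequality in \eqref{Energy} gives
\begin{equation}\label{Energy2}
	\|wu(T)\|^2+\int_{T/2}^T\|wDu\|^2\,\dd\tau\le C\|wu(\tau_0)\|^2.
\end{equation}
Consider the local energy $H=\sum_xw_x^2h_x((Du)_x)$. By \eqref{W2} for $\tilde B$,
\begin{equation}\label{H}
	c\|wDu\|^2-CR^{-2}\|wu\|^2\le H\le C\|wDu\|^2.
\end{equation}
By \eqref{Grad}, $\ip{BDu}{D(w^2u')}\le-c\|wu'\|^2$. Hence \eqref{W1} gives
\[
	H'=\ip{BDu}{w^2Du'}\le-c\|wu'\|^2+CR^{-1}\|wDu\|\,\|wu'\|\le CR^{-2}\|wDu\|^2.
\]
Integrate from $\tau$ to $T$ and average over $\tau\in[T/2,T]$. This gives $H(T)\le CR^{-2}\int_{T/2}^T\|wDu\|^2\,\dd\tau$, and \eqref{Smooth} follows from \eqref{Energy2} and \eqref{H}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:New}}

By \eqref{Forced} we have $\|u(0)\|_1+\int_0^\infty\|E\|_1\,\dd\tau\le C\varepsilon$. Variation of constants and \eqref{Lin1} give
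\begin{equation}\label{L1}
	\|u(T)\|_1\le C\varepsilon,\qquad\int_0^T\|Du\|_1\,\dd\tau\le C\varepsilon(1+T)^{1/2}
\end{equation}
for all $T\ge0$. The first bound implies all the remaining claims for $T\le2$, so let $T=R^2\ge1$.

\emph{The $\ell^2$ norm and the gradient.} By \eqref{L1} there is $\tau_0\le T/2$ with $\|Du(\tau_0)\|_1\le C\varepsilon/R$. Combining \eqref{Smooth} with \eqref{Sobolev}, we find
\begin{equation}\label{Local}
	\|wu(T)\|+R\|wDu(T)\|\le C\big(\|wDu(\tau_0)\|_1+R^{-1}\|wu(\tau_0)\|_1\big).
\end{equation}
The choice $w\equiv1$ gives
\begin{equation}\label{L2}
	\|u(T)\|\le C\varepsilon T^{-1/2},\qquad\|Du(T)\|\le C\varepsilon T^{-1}.
\end{equation}
For $w_x=e^{-|x-z|/R}$ we have $\|w^2Du\|_1\le\|w\|\,\|wDu\|\le CR\|wDu\|$. Insert this in \eqref{Local} and sum over $z\in\Z^2$. Both $\sum_zw_x$ and $\sum_zw_x^2$ are comparable to $R^2$, so
\begin{equation}\label{Q1}
	\|Du(T)\|_1\le C\varepsilon T^{-1/2}.
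\end{equation}

\emph{The $\ell^\infty$ norm.} Let $T\ge2$. On $[T/2,T]$ we have $\|E\|\le\|E\|_1\le C\varepsilon^2T^{-2}$ by \eqref{Forced} and \eqref{L2}. Variation of constants from time $T/2$, together with \eqref{Lin2}, gives
\begin{equation}\label{Linf}
	\|u(T)\|_\infty\le CT^{-1/2}\|u(T/2)\|+C\varepsilon^2T^{-3/2}\le C\varepsilon T^{-1}.
\end{equation}
Interpolating between \eqref{L1} and \eqref{Linf} proves \eqref{Con2}. Interpolating between \eqref{Q1} and \eqref{L2} proves \eqref{Con4} for $p\le2$. For $p\ge2$ use $\|Du\|_p\le\|Du\|$.

\emph{Plane waves.} Here $M$ and $h_x$ do not depend on $x$, so translates of $u$ also solve \eqref{Grad}. Let $v_x=u_{x+e_j}-u_x$ with $j\in\{1,2\}$. Subtracting the two equations shows that $v$ solves an equation of the form \eqref{Forced}. Its coefficients $\int_0^1\partial^2h(Du+\vartheta Dv)\,\dd\vartheta$ are admissible, because $\|u+\vartheta v\|_\infty\le\|u\|_\infty$. Its forcing is $E_{x+e_j}-E_x$. As in \eqref{Linf},
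\[
	\|v(T)\|_\infty\le CT^{-1/2}\|Du(T/2)\|+C\varepsilon^2T^{-3/2}\le C\varepsilon T^{-3/2}.
\]
Interpolation with \eqref{Q1} proves \eqref{Con5}.\qed

\section{Discussion}\label{sec:Disc}

Two choices keep the argument short. Working with backward orbits gives existence, invariance and all the Lipschitz bounds of the manifold from one estimate. Multiplying the phase equation by $r^2$ makes the system symmetric and puts it in divergence form. The variation of $\bar r$ then belongs to the linear operator and is no longer an error term, which is why Hypothesis~\ref{h4} disappears. The error that remains is integrable in time by the basic energy inequality, so no decay rate has to be assumed and then recovered.

One question is left open. For a steady state that is not a plane wave and for $p>2$, we prove only $Q_p(\psi)\le C\varepsilon(1+\alpha t)^{-1}$. If $2$ were replaced by $\frac32$ in both Hypothesis~\ref{h3} and \eqref{Con3}, the resulting statement would predict a faster rate than ours exactly when $p>2$ and $p^*<2$. We do not know whether that faster rate holds. It would also be interesting to treat $\omega_1\not\equiv0$, where the manifold persists but the gradient structure is lost.

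\end{document}
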